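\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}

\newcommand{\Ex}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\cd}{\stackrel{d}{\rightarrow}}
\newcommand{\cp}{\stackrel{p}{\rightarrow}}

\begin{document}

\title{Edge Flows in the Complete Random-Lengths Network:\\ A Short Proof by Reversal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Give the edges of the complete graph independent exponential lengths, and route equal
traffic between all pairs of vertices by shortest paths. Aldous and Bhamidi found the
limiting empirical distribution of the resulting edge-flows. We give a short,
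self-contained proof of their theorem. Their analysis of pairs of shortest paths is
replaced by the observation that an edge carries the same flow in both directions.
\end{abstract}

\noindent{\bf MSC2020 subject classification.} 60C05, 05C80, 90B15.

\section{Introduction}

Take a connected graph on $[n]=\{1,\ldots,n\}$ with positive edge-lengths $L_e$, in which
each ordered pair $(i,j)$ is joined by a unique shortest path, of length $D(i,j)$. If each
of these paths carries traffic $1/n$, the {\em flow} across a directed edge $e$ is
\[
F_n(e):=\tfrac1n\,\#\{(i,j): \mbox{the shortest path from $i$ to $j$ traverses $e$}\}.
\]
Sums and counts over $e$ will always run over directed edges. Adding up the lengths of all
the shortest paths in two ways gives
\begin{equation}\label{mass}
\frac1n\sum_e L_eF_n(e)=\frac1{n^2}\sum_{i,j}D(i,j)=:\bar D .
\end{equation}
So the average distance determines one weighted average of the flows. This paper concerns
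their whole empirical distribution.

\subsection{The model and earlier work}

Let $\GG_n$ be the complete graph on $[n]$ in which the lengths $L_{ij}=L_{ji}$ are
independent exponential variables of mean $n$. Shortest paths in $\GG_n$ have been studied
by Janson \cite{J}, by van der Hofstad, Hooghiemstra and Van Mieghem \cite{HHM}, and by
Addario-Berry, Broutin and Lugosi \cite{ABL}, among others. Typical distances are close to
$\log n$, so (\ref{mass}) suggests recording lengths and flows in the random measure
\[
\psi_n:=\frac1n\sum_e\delta_{(L_e,\;F_n(e)/\log n)} .
\]
In the networks literature the flow is called {\em betweenness}; see \cite{WHM} for a study
with random lengths. The limit of $\psi_n$ was found by Aldous and Bhamidi \cite{AB}, and
theirs is the only earlier proof we know.

\subsection{The main result}

Throughout, $W_1,W_2,\ldots$ are independent Exponential($1$) variables. Define a
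$\sigma$-finite measure $\psi$ on $[0,\infty)^2$ by
\[
\int h\,d\psi=\int_0^\infty \Ex\, h(u,W_1W_2e^{-u})\,du .
\]

\begin{Theorem}[Aldous and Bhamidi \cite{AB}]\label{T1}
Let $n\to\infty$.

(a) For each $z>0$,
\[
\tfrac1n\#\{e:F_n(e)>z\log n\}\ \to\ G(z):=\int_0^\infty\Pr(W_1W_2e^{-u}>z)\,du
\quad\mbox{in } L^1 .
\]
In particular the expectation of the left side tends to $G(z)$.

(b) For each continuous $h:[0,\infty)^2\to\mathbb R$ with compact support,
$\int h\,d\psi_n\to\int h\,d\psi$ in $L^1$.
\end{Theorem}

\subsection{The idea of the proof}\label{sec-idea}

Informally, the ball of radius $t$ about a vertex $v$ contains about $W(v)e^t$ vertices,
where $W(v)$ is determined near $v$ and is nearly Exponential($1$). Join two typical
vertices $a,b$ by an extra edge of length $\ell$, and consider a source $i$ for which $a$
is the $r$'th closest vertex. Water spreading from $i$ has reached about $re^\ell$ vertices
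when it comes out of the extra edge at $b$. From then on a cluster of size $W(b)e^t$
competes with one of size $re^\ell e^t$, and so captures a fraction about $e^{-\ell}W(b)/r$
of the destinations. Summing over sources,
\[
\mbox{flow from $a$ to $b$}\ \approx\ e^{-\ell}H(a)W(b)\log n ,
\]
where $H(a)$ is the normalized sum of the reciprocal ranks that the sources give to $a$.

The quantity $H(a)$ depends on the entire network, and we make no attempt to estimate it
directly. The flow from $b$ to $a$ equals the flow from $a$ to $b$, so
\[
H(a)W(b)\approx W(a)H(b).
\]
Now average over $b$. The average of $W$ is nearly $1$. The average of $H$ is exactly $1$,
because each source gives out each rank once. Hence $H(a)\approx W(a)$, and the flow is
about $e^{-\ell}W(a)W(b)\log n$.

Section \ref{sec-proofs} makes this precise. No result of \cite{AB} is assumed, but we
borrow the following ideas from that paper:
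\begin{itemize}
\item the urn martingale and the comparison with Yule processes (sections \ref{sec-urn}
and \ref{sec-yule});
\item obtaining $\log n$ as a harmonic sum over a uniform rank, which is how \cite{AB}
calculates the mean flow (section \ref{sec-source});
\item a law of large numbers for a local functional, and the use of (\ref{mass}) to
discard long edges (sections \ref{sec-wlln} and \ref{sec-end}).
\end{itemize}
Urns are also a standard tool for competing first passage percolation \cite{ADMP,ADJ}. The
new ingredients are the factorization through $H$ (Proposition \ref{P-factor}) and the
reversal argument (section \ref{sec-reverse}).

\section{Proofs}\label{sec-proofs}

\subsection{Preliminaries}

We take $n\ge4$ and usually omit $n$ from the notation. For a vertex $v$ put
\[
B_v(t):=\{j:D(v,j)\le t\},\qquad N_v(t):=\#B_v(t),\qquad S_v(r):=\min\{t:N_v(t)=r\}.
\]
The {\em rank} of $a$ seen from $i$ is $R_i(a):=N_i(D(i,a))$. Almost surely
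$a\mapsto R_i(a)$ is a permutation of $[n]$, and $D(i,a)=S_i(R_i(a))$.

We use the usual percolation process, with colors. Water spreads along the edges at unit
speed from one or more colored sources. A vertex takes the color of the first water to reach
it and passes on only that color. Let $\FF_t$ record the wetting times and colors up to time
$t$. For an edge with a dry endpoint, this history says only that the edge is longer than
the distance water has travelled along it. So by the memoryless property,
\begin{equation}\label{rate}
\mbox{given $\FF_t$, each wet vertex wets each dry vertex at rate $1/n$.}
\end{equation}
For the same reason, (\ref{rate}) continues to hold if a dry vertex is made into a new
source at a stopping time.

By (\ref{rate}), $S_v(k+1)-S_v(k)$ has mean $n/(k(n-k))$. This increment is part of $D(v,j)$
for exactly $n-k$ vertices $j$, and therefore
\begin{equation}\label{meanD}
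\Ex\bar D=\sum_{k=1}^{n-1}\frac1k\ \le\ \lambda_n:=\sum_{r=1}^n\frac1r\ \sim\ \log n .
\end{equation}

\subsection{An urn estimate}\label{sec-urn}

\begin{Lemma}\label{L-urn}
Let $T$ be a stopping time after which no source is added. Suppose that at time $T$ there
are $Z$ wet vertices, of which $Y$ are blue. Then the final proportion $X$ of blue vertices
satisfies
\[
\Ex(X\mid\FF_T)=Y/Z,\qquad \var(X\mid\FF_T)\le Y/Z^2 .
\]
\end{Lemma}

\begin{proof}
Condition on $\FF_T$. For $Z\le k\le n$ let $p_k$ be the proportion of blue among the first
$k$ wet vertices. By (\ref{rate}) the next vertex is blue with probability $p_k$. So $(p_k)$
is a martingale from $p_Z=Y/Z$ to $p_n=X$, and $p_{k+1}-p_k$ has conditional variance
$p_k(1-p_k)/(k+1)^2$. The variance of $X$ is thus at most
$(Y/Z)\sum_{k\ge Z}(k+1)^{-2}\le Y/Z^2$.
\end{proof}

\subsection{Comparison with Yule processes}\label{sec-yule}

A Yule process starts at $1$ and jumps from $m$ to $m+1$ at rate $m$. Its value at time $t$
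is Geometric($e^{-t}$) on $\{1,2,\ldots\}$ \cite[section XVII.3]{F}. This distribution has
mean $e^t$ and $p$'th moment at most $p!\,e^{pt}$ for $p=1,2,\ldots$.

\begin{Lemma}\label{L-yule}
Start $k$ sources of different colors at time $0$, and let $C_c(t)$ be the number of
vertices of color $c$ at time $t$. These counts can be coupled with independent Yule
processes $M_1,\ldots,M_k$ so that $C_c\le M_c$ for each $c$, and so that the totals
$C=\sum_cC_c$ and $M=\sum_cM_c$ satisfy
\[
\Ex[M(t)-C(t)]\le 2k^2e^{2t}/n .
\]
\end{Lemma}

\begin{proof}
By (\ref{rate}), $C_c$ jumps at rate $C_c(1-C/n)$. To obtain the coupling, at each jump of
$M_c$ let $C_c$ jump with probability $(C_c/M_c)(1-C/n)$, evaluated just before the jump.
The function $m(t)=\Ex[M(t)-C(t)]$ has $m(0)=0$ and
\[
m'(t)=m(t)+\Ex[C(t)^2]/n\le m(t)+2k^2e^{2t}/n .
\]
Multiply by $e^{-t}$ and integrate.
\end{proof}

We can now define the growth factors of section \ref{sec-idea}:
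\[
\tau:=\log\log n,\qquad W(v):=e^{-\tau}N_v(\tau),\qquad \bar W:=\frac1n\sum_vW(v).
\]
Let $\Omega_n$ be the event that vertices $1,2,3,4$ are at mutual distances greater than
$2\tau$.

\begin{Corollary}\label{C-growth}
(a) $\Ex[W(1)^p]\le p!$ for $p=1,2,\ldots$, and $\Pr(\Omega_n)\to1$.

(b) $(W(1),\ldots,W(4))\cd(W_1,\ldots,W_4)$, and $\bar W\to1$ in $L^2$.

(c) For $r\in[n]$ and $t\ge0$,
\[
\Ex\left|\frac{N_1(S_1(r)+t)}{re^t}-1\right|\le\frac1{\sqrt r}+\frac{2re^t}n .
\]
\end{Corollary}

\begin{proof}
(a) Lemma \ref{L-yule} with $k=1$ gives the moment bounds. By symmetry it also gives
$\Pr(D(1,2)\le2\tau)\le\Ex N_1(2\tau)/(n-1)\le e^{2\tau}/(n-1)\to0$.

(b) Take $k=4$ with sources $1,2,3,4$. On $\Omega_n$ the four balls of radius $\tau$ are
disjoint, so $N_c(\tau)=C_c(\tau)$. By the lemma, $C_c(\tau)=M_c(\tau)$ with probability
tending to $1$. The variables $e^{-\tau}M_c(\tau)$ are independent rescaled geometrics,
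which gives the first assertion. For the second,
\[
\Ex(\bar W-1)^2=\tfrac1n\Ex(W(1)-1)^2+\tfrac{n-1}n\Ex[(W(1)-1)(W(2)-1)]\to0 ,
\]
by the first assertion and the uniform integrability supplied by (a).

(c) By the strong Markov property, $N_1(S_1(r)+t)$ is distributed as $C(t)$ with $k=r$. The
corresponding $M(t)$ has mean $re^t$ and variance at most $re^{2t}$. Hence
$\Ex|C(t)-re^t|\le\sqrt r\,e^t+2r^2e^{2t}/n$.
\end{proof}

\subsection{The flow from a single source}\label{sec-source}

Fix $\ell>0$ in this section and the next. For $a,b\in[n]$ define
\begin{equation}\label{Fl}
F^\ell(a,b):=\tfrac1n\#\{(i,j):D(i,a)+\ell+D(b,j)<D(i,j)\}.
\end{equation}
For $a\ne b$ this is a.s.\ the flow from $a$ to $b$ across an extra edge of length $\ell$
joining them. Indeed, with the extra edge the distance from $i$ to $j$ is the least of
\[
D(i,j),\qquad D(i,a)+\ell+D(b,j),\qquad D(i,b)+\ell+D(a,j).
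\]
A tie with the first of these has probability zero, and by the triangle inequality the other
two cannot both be smaller than the first.

Next define
\[
H(a):=\frac1{\lambda_n}\sum_{i\in[n]}\frac1{R_i(a)} .
\]
Since each $R_i$ is a permutation,
\begin{equation}\label{Hmean}
\frac1n\sum_aH(a)=1\quad\mbox{a.s.}
\end{equation}
Let $\alpha,\beta$ be independent uniform vertices, independent of $\GG_n$.

\begin{Proposition}\label{P-factor}
$\Ex\bigl|\lambda_n^{-1}F^\ell(\alpha,\beta)-e^{-\ell}H(\alpha)W(\beta)\bigr|\to0$.
\end{Proposition}

We prove this one source at a time. A source $i$ with $R_i(a)=r$ contributes to
$F^\ell(a,b)$ the amount
\[
X_r(i,b):=\tfrac1n\#\{j:S_i(r)+\ell+D(b,j)<D(i,j)\}.
\]

\begin{Lemma}\label{L-source}
Let $\varepsilon_n(r):=\Ex|rX_r(1,\beta)-e^{-\ell}W(\beta)|$. Then $\varepsilon_n(r)\le2$
for all $r\in[n]$, and $\varepsilon_n(r)\to0$ uniformly over $\log n\le r\le n/\log^3n$.
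\end{Lemma}

\begin{proof}
Include $\beta$ in $\FF_0$ and start red water from vertex $1$. At the stopping time
$\sigma:=S_1(r)+\ell$, make $\beta$ a blue source if it is still dry. Vertex $j$ is then
wetted at time $\min(D(1,j),\,\sigma+D(\beta,j))$, and a.s.\ it is blue exactly when the
second term is the smaller. (If $\beta$ is already wet at time $\sigma$, this happens for no
$j$, by the triangle inequality.) So $X:=X_r(1,\beta)$ is the final proportion of blue
vertices. We apply Lemma \ref{L-urn} twice.

At time $\sigma$ at least $r$ vertices are wet and at most one is blue, so
$\Ex[(rX)^2]\le2$. Also $\Ex[W(\beta)^2]\le2$. Both variables are nonnegative, so
$rX-e^{-\ell}W(\beta)$ has $L^2$ norm at most $2$. This proves the first assertion. By
uniform integrability it also reduces the second to showing that
\begin{equation}\label{goal}
rX-e^{-\ell}W(\beta)\cp0
\end{equation}
for every sequence $r=r_n$ in the stated range. Such a sequence has $r\to\infty$ and
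$re^{2\tau}/n\to0$.

At time $\sigma+\tau$ the wet set is $B_1(\sigma+\tau)\cup B_\beta(\tau)$. Let $Z$ be its
size and $Y$ the number of its blue vertices. The two balls can meet only if
$\beta\in B_1(\sigma+2\tau)$. Since $\beta$ is uniform and independent of $\GG_n$, Corollary
\ref{C-growth}(c) shows that this has probability
\[
\Ex N_1(\sigma+2\tau)/n=O(re^{2\tau}/n)\to0 .
\]
When the balls are disjoint, $Y=e^\tau W(\beta)$ and $Z=N_1(\sigma+\tau)+e^\tau W(\beta)$.
Because $W(\beta)$ is tight and $r\to\infty$, Corollary \ref{C-growth}(c) gives
$Z/(re^{\ell+\tau})\cp1$. Consequently
\[
\frac{rY}Z-e^{-\ell}W(\beta)\cp0
\qquad\mbox{and}\qquad
\frac{r^2Y}{Z^2}=\frac rZ\cdot\frac{rY}Z\cp0 .
\]
By Lemma \ref{L-urn}, given $\FF_{\sigma+\tau}$ the variable $rX$ has mean $rY/Z$ and
variance at most $r^2Y/Z^2$. The conditional Chebyshev inequality gives $rX-rY/Z\cp0$, and
(\ref{goal}) follows.
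\end{proof}

\begin{proof}[Proof of Proposition \ref{P-factor}]
By the definitions,
\[
\frac{F^\ell(\alpha,\beta)}{\lambda_n}-e^{-\ell}H(\alpha)W(\beta)
=\frac1{\lambda_n}\sum_{i\in[n]}
\left(X_{R_i(\alpha)}(i,\beta)-\frac{e^{-\ell}W(\beta)}{R_i(\alpha)}\right).
\]
Given $\GG_n$ and $\beta$, each rank $R_i(\alpha)$ is uniform on $[n]$. So by symmetry each
of the $n$ summands has mean absolute value $n^{-1}\sum_r\varepsilon_n(r)/r$, and the
expectation in the proposition is at most
\[
\frac1{\lambda_n}\sum_{r=1}^n\frac{\varepsilon_n(r)}r .
\]
By Lemma \ref{L-source}, the ranks $\log n\le r\le n/\log^3n$ contribute $o(1)$ to this, and
the other ranks contribute $O(\log\log n/\log n)$.
\end{proof}

\subsection{Reversing the flow}\label{sec-reverse}

\begin{Proposition}\label{P-reverse}
We have $\Ex|H(\alpha)-W(\alpha)|\to0$, and
\begin{equation}\label{product}
\frac{F^\ell(1,2)}{\log n}-e^{-\ell}W(1)W(2)\cp0 .
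\end{equation}
\end{Proposition}

\begin{proof}
Interchanging $i$ and $j$ in (\ref{Fl}) shows that $F^\ell(a,b)=F^\ell(b,a)$. Proposition
\ref{P-factor} applies to $(\beta,\alpha)$ as well as to $(\alpha,\beta)$, so
\[
\Ex|H(\alpha)W(\beta)-W(\alpha)H(\beta)|\to0 .
\]
Move the average over $\beta$ inside the absolute value. By Jensen's inequality and
(\ref{Hmean}),
\[
\Ex|H(\alpha)\bar W-W(\alpha)|\to0 .
\]
Averaging over $\alpha$ and using (\ref{Hmean}) again, we have
$\Ex|H(\alpha)(\bar W-1)|=\Ex|\bar W-1|$, which tends to $0$ by Corollary
\ref{C-growth}(b). This proves the first assertion.

Since $W(\beta)$ is tight, Proposition \ref{P-factor} now gives
\[
\lambda_n^{-1}F^\ell(\alpha,\beta)-e^{-\ell}W(\alpha)W(\beta)\cp0 .
\]
By tightness we may replace $\lambda_n$ by $\log n$. By symmetry, and because
$\Pr(\alpha=\beta)\to0$, we may replace $(\alpha,\beta)$ by $(1,2)$.
\end{proof}

\subsection{WLLN for the short edges}\label{sec-wlln}

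It remains to pass from an extra edge to the edges of $\GG_n$ itself.

\begin{Proposition}\label{P-wlln}
Let $K<\infty$. Let $h(\ell,y)$ be bounded and measurable, equal to zero for $\ell>K$, and
such that each function $h(\ell,\cdot)$ has finitely many discontinuities. Then
$\int h\,d\psi_n\to\int h\,d\psi$ in $L^1$.
\end{Proposition}

\begin{proof}
For $e=(a,b)$, let $W^{(e)}(\cdot)$ be $W(\cdot)$ computed with the edge $\{a,b\}$ deleted.
Put
\[
\phi(e):=\exp(-L_e)\,W^{(e)}(a)W^{(e)}(b),\qquad
I_n:=\frac1n\sum_eh(L_e,\phi(e)).
\]
We show that $\int h\,d\psi_n-I_n\to0$ in $L^1$ and that $I_n\to\int h\,d\psi$ in $L^2$.

Fix $\ell,\ell'\in(0,K]$ and take $n$ so large that $\tau>K$. To condition on $L_{12}=\ell$,
or on both $L_{12}=\ell$ and $L_{34}=\ell'$, we overwrite these lengths in an unconditioned
copy of $\GG_n$. Let $W$, $F^\ell$ and $\Omega_n$ refer to the copy before overwriting. On
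$\Omega_n$ the following hold.
\begin{itemize}
\item[(i)] If only $L_{12}$ is overwritten, then $F_n(1,2)=F^\ell(1,2)$. This is because the
old length exceeds $\ell$, so overwriting it affects shortest paths just as an extra edge
would.
\item[(ii)] In both cases $\phi(1,2)=e^{-\ell}W(1)W(2)$. This is because, before
overwriting, no path of length at most $\tau$ from $1$ or $2$ uses the edge $\{1,2\}$ or
reaches $3$ or $4$. Likewise $\phi(3,4)=e^{-\ell'}W(3)W(4)$ in the second case.
\end{itemize}
Write $V=e^{-\ell}W_1W_2$ and $V'=e^{-\ell'}W_3W_4$. From (i), (ii), (\ref{product}) and
Corollary \ref{C-growth}(a,b) we get
\begin{align}
(F_n(1,2)/\log n,\ \phi(1,2))&\cd(V,V)&&\mbox{given }L_{12}=\ell,\label{one}\\
(\phi(1,2),\ \phi(3,4))&\cd(V,V')&&\mbox{given }L_{12}=\ell,\ L_{34}=\ell'.\label{two}
\end{align}
As $V$ and $V'$ have no atoms, we may apply $h(\ell,\cdot)$ and $h(\ell',\cdot)$ to these
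limits.

There are $n(n-1)$ directed edges, and each length has density $n^{-1}e^{-\ell/n}$. So
(\ref{one}) and bounded convergence give
\[
\Ex\Bigl|\int h\,d\psi_n-I_n\Bigr|\le\int_0^K
\Ex\Bigl(\bigl|h\bigl(\ell,\tfrac{F_n(1,2)}{\log n}\bigr)-h(\ell,\phi(1,2))\bigr|
\Bigm|L_{12}=\ell\Bigr)\,d\ell\to0 ,
\]
and in the same way $\Ex I_n\to\int_0^K\Ex h(\ell,V)\,d\ell=\int h\,d\psi$.

Now expand $\Ex I_n^2$ as $n^{-2}$ times a sum over ordered pairs of edges. There are
$(1+o(1))n^4$ pairs with four distinct endpoints. By (\ref{two}) and bounded convergence,
their contribution tends to
\[
\int_0^K\!\!\int_0^K\Ex[h(\ell,V)h(\ell',V')]\,d\ell\,d\ell'=\Bigl(\int h\,d\psi\Bigr)^2 .
\]
There are $O(n^3)$ pairs with three distinct endpoints, and $O(n^2)$ with two. The chance
that both lengths are at most $K$ is $O(n^{-2})$ for the former and $O(n^{-1})$ for the
latter, so together they contribute $O(1/n)$. Hence $\var I_n\to0$.
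\end{proof}

\subsection{Completing the proof of Theorem \ref{T1}}\label{sec-end}

Part (b) is a special case of Proposition \ref{P-wlln}. For part (a), apply that proposition
to the indicator of $[0,K]\times(z,\infty)$. By (\ref{mass}), the edges left out satisfy
\[
\tfrac1n\#\{e:L_e>K,\ F_n(e)>z\log n\}\le\frac{\bar D}{Kz\log n} .
\]
By Markov's inequality, the part of $G(z)$ left out is
$\int_K^\infty\Pr(W_1W_2e^{-u}>z)\,du\le e^{-K}/z$. Using (\ref{meanD}) we obtain
\[
\limsup_n\ \Ex\bigl|\tfrac1n\#\{e:F_n(e)>z\log n\}-G(z)\bigr|\le\frac1{Kz}+\frac{e^{-K}}z .
\]
Letting $K\to\infty$ finishes the proof. \qed

\section{Further discussion}

\subsection{Comparison with the original proof}

The proof in \cite{AB} conditions on a large neighborhood of an edge and estimates the
conditional mean and variance of the flow. The variance involves the probability that two
shortest paths both use the edge. Bounding it takes up Section 3 of that paper, and calls
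for joint intensities of paths, size-biased Yule processes, four concurrent percolation
processes conditioned on the existence of given paths, and a Cox process. A separate
truncation of long paths is also needed.

None of these steps appears above. Lemma \ref{L-source} is an $L^1$ estimate, so it can be
summed over sources however they depend on each other. All of that dependence ends up in $H$,
which reversal then identifies. The only second moments taken across the network are those
of $\bar W$ and $I_n$, and these involve only balls of radius $\log\log n$.

\subsection{Other networks}

The symmetry of $F^\ell$ and the identity (\ref{Hmean}) hold in every connected undirected
network in which the distances from each vertex are distinct. The reversal argument may
therefore be useful for the locally tree-like models for which \cite[section 4.4]{AB}
predicts a similar product law. The main task would be to find a substitute for Lemma
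\ref{L-source}, whose proof relies on (\ref{rate}). We have not carried this out.

\end{document}
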